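\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ofM}{\overline{\mathfrak{M}}}
\newcommand{\FM}{\mathfrak{FM}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
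\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\depth}{depth}

\title{Deforming fibered stable varieties without covering stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Patakfalvi's theorem that a fibration with stable base and stable fibers extends uniquely to every infinitesimal deformation of its total space, compatibly with Koll\'ar's condition. The deformed base is a direct image of the structure sheaf, and Koll\'ar's condition is checked by a depth count. We use no covering stacks, cotangent complexes, Du Bois singularities or extension theorems for differential forms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Stable varieties with Hilbert function $h$ are parametrized by a proper Deligne--Mumford stack $\ofM_h$. One way to describe a component of $\ofM_h$ is to find a structure on one of its members that survives deformation. Product decompositions are such a structure \cite{BHPS}. Patakfalvi proved that fibrations with stable base and stable fibers are another \cite[Theorems 1.1 and 1.2]{Pat}. The purpose of this article is to give a simpler proof of his result.

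\begin{thm}
\label{thm:deform}
Work over an algebraically closed field $k$ of characteristic zero. Let $X$ and $Y$ be stable varieties, $f\colon X\to Y$ a stable family, and $X_A$ a flat deformation of $X$ over an Artinian local $k$-algebra $A$.
\begin{enumerate}
\item There is a deformation $f_A\colon X_A\to Y_A$ of $f$, unique up to a unique isomorphism.
\item If $X_A\to\Spec A$ is a stable family, then so are $f_A$ and $Y_A\to\Spec A$.
\end{enumerate}
\end{thm}

Stable families are required to satisfy Koll\'ar's condition, which is recalled in Section \ref{sec:notation}. For the moduli theoretic form of the result, let $\FM_{(h_1,h_2),h}(B)$ be the groupoid of pairs of stable families $X\to Y\to B$ such that $Y/B$, $X/Y$ and $X/B$ have Hilbert functions $h_1$, $h_2$ and $h$. Composing the two families defines a morphism $F\colon\FM_{(h_1,h_2),h}\to\ofM_h$ of Deligne--Mumford stacks.

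\begin{thm}
\label{thm:main}
For all $h_1$, $h_2$ and $h$, the morphism $F$ is \'etale.
\end{thm}

Related results are due to Catanese \cite{Cat}, for fibrations of manifolds over curves of genus at least two, and to Koll\'ar \cite[Theorem 33]{Kol15}, for total spaces with rational singularities. Fibered Calabi--Yau manifolds were treated recently in \cite{CY}. These results do not cover semi-log canonical singularities, and the only earlier proof of Theorems \ref{thm:deform} and \ref{thm:main} that we know of is the one in \cite{Pat}.

As in that proof, the global input is a vanishing theorem. Call a coherent sheaf $\sQ$ on a projective scheme $Y$ \emph{nef} if, for every morphism $C\to Y$ from a smooth projective curve, all invertible quotients of the pullback $\sQ_C$ have non-negative degree. For vector bundles this is the usual notion, and in that case the next statement is \cite[Theorem 1.4]{Pat}.

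\begin{thm}
\label{thm:vanishing}
Let $\sQ$ be a nef coherent sheaf on a stable variety $Y$. Then $\Hom_Y(\Omega_Y,\sQ^*)=0$.
\end{thm}

\subsection{Idea of the proof and organization}

The only candidate for $Y_A$ is the ringed space $(Y,f_*\sO_{X_A})$. The obstruction to its being a deformation of $Y$ is a connecting homomorphism, which is a derivation $\sO_Y\to R^1f_*\sO_X$. So point (1) of Theorem \ref{thm:deform} follows from $\Hom_Y(\Omega_Y,R^1f_*\sO_X)=0$. This criterion is known (\cite[Theorems 8.1 and 8.2]{Hor}, \cite[Proposition 3.10]{BHPS}). We prove it directly, by the method used to blow down deformations in \cite{Wahl}. The rest of the argument differs from \cite{Pat} in three ways.

The main difference concerns point (2). In \cite[Section 3]{Pat}, Koll\'ar's condition is encoded in the index-one covering stacks of \cite{AH}. This requires a relative version of that theory over a stack, and a comparison of the deformations of two different covers of $X$. We show instead that the deformation given by point (1) satisfies Koll\'ar's condition automatically, for local reasons (Proposition \ref{prop:kollar}). Where the base or the fiber is Gorenstein, the condition is read off from $\omega_{X_A/A}^{[m]}$. At all other points $\omega_{X/Y}^{[m]}$ has depth at least $2+2$, so nothing more needs to be checked. The principle that deformations ignore points of depth at least three goes back to Schlessinger \cite{Sch}. The count $2+2$ occurs, for the structure sheaf of a covering stack, in \cite[Proposition 3.18]{Pat}.

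Second, $R^1f_*\sO_X$ is for formal reasons the dual of a coherent sheaf that commutes with base change. Since Theorem \ref{thm:vanishing} allows coherent sheaves, we do not need $R^1f_*\sO_X$ to be locally free, and so we do not need the Du Bois property \cite{KK}.

Third, we prove Theorem \ref{thm:vanishing} by lifting vector fields from $Y$ straight to a functorial resolution. The last step, taking a determinant and applying Bogomolov--Sommese vanishing, comes from \cite[Section 4]{Pat}. However, the cyclic cover, the computation along the double locus and the extension theorem of \cite{GKKP} used there are no longer needed. The idea of lifting vector fields is taken from \cite{GKK}; compare also the second proof of \cite[Lemma 2.5]{BHPS}.

Section \ref{sec:definition} collects the formal properties of Koll\'ar's condition and checks that $F$ is well defined. It condenses arguments of \cite[Section 2]{Pat}, and is included so that no statement of that paper is assumed. The proof proper occupies Sections \ref{sec:deformation} and \ref{sec:vanishing}, and is assembled in Section \ref{sec:proof}.

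\subsection{Notation}
\label{sec:notation}

Schemes are noetherian and separated over $k$, and subscripts denote base change. References to \cite{Pat} are to its arXiv version. A coherent sheaf $\sM$ on $Z$ is $S_2$ if $\depth\sM_z\ge\min(2,\dim\sO_{Z,z})$ for all $z\in Z$. A scheme is \emph{demi-normal} if it is $S_2$, and regular or nodal in codimension one. It is \emph{slc} if moreover its canonical divisor is $\bQ$-Cartier and its normalization, with the conductor as boundary, is log canonical. The same definition applies to pairs. A \emph{stable variety} is a connected projective slc scheme with ample canonical divisor.

A \emph{demi-normal family} is a flat morphism $Z\to S$ of finite type with demi-normal fibers of pure dimension. Its \emph{Gorenstein locus} is the open set of points at which the fiber is Gorenstein. There $\omega_{Z/S}$ is invertible and commutes with base change. We write $\omega_{Z/S}^{[m]}$ for the reflexive powers. \emph{Koll\'ar's condition} asks that, for all $m\in\bZ$, the sheaf $\omega_{Z/S}^{[m]}$ be flat over $S$ and commute with every base change. A \emph{stable family} is a proper flat morphism that has stable geometric fibers and satisfies Koll\'ar's condition.

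The letter $A$ denotes an Artinian local $k$-algebra with maximal ideal $\fm$ and residue field $k$. A \emph{deformation} of a morphism $Z\to S$ is an extension of it to an $A$-morphism $Z_A\to S_A$ between flat deformations of $Z$ and $S$. We identify the topological spaces of $Z$ and $Z_A$. Three facts of commutative algebra are used repeatedly.

\begin{itemize}
\item[(D)] Let $(R,\mathfrak n)\to R'$ be a local homomorphism of noetherian local rings, $N$ a finite $R$-module, and $M$ a finite $R'$-module that is flat over $R$. Then $\depth_{R'}(M\otimes_RN)=\depth_RN+\depth_{R'}(M/\mathfrak nM)$ \cite[IV, 6.3.1]{EGA}.
\item[(L)] Let $j\colon W\to Z$ be an open immersion and $\sM$ a coherent sheaf on $Z$. If $\sM$ has depth $\ge2$ at all points outside $W$, then $\sM=j_*j^*\sM$. If it has depth $\ge3$ there, then also $R^1j_*j^*\sM=0$ \cite[1.9 and 3.8]{Har}.
\item[(F)] Let $Z_A\to S_A$ be a deformation of $Z\to S$. A coherent sheaf on $Z_A$ is flat over $S_A$ if it is flat over $A$ and its restriction to $Z$ is flat over $S$ \cite[IV, 11.3.10]{EGA}. In particular, a deformation of a demi-normal family is a demi-normal family.
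\end{itemize}

\subsection{Quoted results}

The proof of Theorem \ref{thm:deform} rests on the following three theorems. It needs only the first assertion of Theorem \ref{thm:fujino}, and only for surfaces (compare \cite[4.12]{Kol90}).

\begin{thm}[Bogomolov--Sommese, {\cite[Corollary 6.9]{EV}}]
\label{thm:BS}
Let $\Delta$ be a reduced simple normal crossing (snc) divisor on a smooth projective variety $Z$. If $p<\dim Z$, then $\Omega^p_Z(\log\Delta)$ has no big invertible subsheaf.
\end{thm}

\begin{thm}[Semipositivity, {\cite[Theorem 1.7]{Fuj}}]
\label{thm:fujino}
Let $g\colon Z\to C$ be a projective morphism from an equidimensional demi-normal scheme to a smooth projective curve. Assume that every component of $Z$ dominates $C$, and that $Z$ is slc over a dense open subset of $C$. Then $g_*\omega_{Z/C}$ is nef. If $\omega_{Z/C}^{[m]}$ is invertible and $g$-generated for some $m>0$, then $g_*\omega^{[m]}_{Z/C}$ is nef as well.
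\end{thm}

\begin{thm}[Functorial resolution, {\cite[Theorem 1.1.11]{Tem}}]
\label{thm:resolution}
Every reduced quasi-excellent scheme $Y$ of characteristic zero has a projective resolution $\pi\colon\tY\to Y$ with the following properties. It is an isomorphism over the regular locus, $\Delta:=\pi^{-1}(\Sing Y)_{\mathrm{red}}$ is an snc divisor, and the formation of $(\tY,\Delta)$ commutes with base change by regular morphisms. In particular, automorphisms of $Y$ lift to $(\tY,\Delta)$.
\end{thm}

The last statement is the cited theorem applied to the subscheme $(\Sing Y)_{\mathrm{red}}$. If $Y$ is slc, then $\pi$ factors through the normalization, and $\Delta$ contains the exceptional divisors and the strict transform of the conductor. Hence
\begin{equation}
\label{eq:discrepancy}
\pi^*K_Y=K_{\tY}+\Gamma\qquad\text{with }\Gamma\le\Delta .
\end{equation}

\section{The moduli stacks and the forgetful morphism}
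\label{sec:definition}

\subsection{Koll\'ar's condition}

\begin{lem}
\label{lem:extension}
Let $Z\to S$ be a demi-normal family. Let $j\colon W\to Z$ be an open subset of its Gorenstein locus whose complement has codimension at least two in every fiber.
\begin{enumerate}
\item If a coherent sheaf $\sM$ on $Z$ is reflexive, or is $S$-flat with $S_2$ fibers, then $\sM=j_*j^*\sM$.
\item Koll\'ar's condition holds if and only if each $\omega^m_{W/S}$ extends to a coherent sheaf on $Z$ that is $S$-flat with $S_2$ fibers. Such an extension equals $\omega^{[m]}_{Z/S}$.
\end{enumerate}
\end{lem}

\begin{proof}
The flat case of (1) follows from (D) and (L). It gives $\sO_Z=j_*\sO_W$, and hence (1) holds for every dual sheaf. The last sentence of (2) follows from (1). Being flat with $S_2$ fibers is preserved by base change, so applying that sentence after each base change proves the ``if'' part. The converse holds because reflexive sheaves on the fibers are $S_2$.
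\end{proof}

Given demi-normal families $f\colon X\to Y$ and $Y\to B$, we denote by $U\subseteq X$ the Gorenstein locus of $f$, and by $V\subseteq X$ the preimage of the Gorenstein locus of $Y\to B$. For $x\mapsto y\mapsto b$ we have
\begin{equation}
\label{eq:dimension}
\dim\sO_{X_b,x}=\dim\sO_{X_y,x}+\dim\sO_{Y_b,y}.
\end{equation}
So the complement of $U\cap V$ has codimension at least two in each $X_b$. On $U\cap V$ there is the usual isomorphism, compatible with base change on $B$,
\begin{equation}
\label{eq:product}
\omega^{[m]}_{X/B}\cong\omega^{[m]}_{X/Y}\otimes f^*\omega^{[m]}_{Y/B}.
\end{equation}

\begin{lem}
\label{lem:composite}
In this situation $X\to B$ is a demi-normal family. If $f$ and $Y\to B$ satisfy Koll\'ar's condition, then so does $X\to B$, and \eqref{eq:product} holds on all of $X$.
\end{lem}

\begin{proof}
Let $\sM$ on $X$ and $\sN$ on $Y$ be flat with $S_2$ fibers over $Y$ and $B$, respectively. By (D) and \eqref{eq:dimension}, $\sM\otimes f^*\sN$ is flat with $S_2$ fibers over $B$. In particular $X_b$ is $S_2$. At a codimension one point $x\in X_b$, either $y$ is a generic point of $Y_b$ and $\sO_{X_b,x}=\sO_{X_y,x}$, or $x$ is a generic point of $X_y$ and $f$ is smooth at $x$. In both cases $X_b$ is regular or nodal at $x$. For the second claim, apply Lemma \ref{lem:extension}(2) to the right hand side of \eqref{eq:product}.
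\end{proof}

\subsection{Construction of $F$}

This subsection serves only to make sense of Theorem \ref{thm:main}. It uses inversion of adjunction \cite{Kaw}. This says that a normal pair $(Z,S+D)$, with $K_Z+S+D$ being $\bQ$-Cartier, $S$ reduced and $D\ge0$ containing no component of $S$, is log canonical near $S$ if and only if the normalization of $S$ with the different is log canonical.

\begin{lem}
\label{lem:adjunction}
If $g\colon Z\to T$ is a stable family over a smooth variety and $\Delta$ is a reduced snc divisor on $T$, then $(Z,g^*\Delta)$ is slc.
\end{lem}

\begin{proof}
By Lemma \ref{lem:composite}, $Z$ is demi-normal and $K_Z$ is $\bQ$-Cartier. We use induction on $\dim T$, the case of a point being trivial, and work near the fiber over a closed point $t$. After shrinking $T$ and enlarging $\Delta$, some component $H$ of $\Delta$ contains $t$. Let $\nu\colon\overline Z\to Z$ be the normalization, with conductor $D$. Since $g$ is smooth at the generic points of $Z_H$, the divisor $S=\nu^*Z_H$ is reduced, shares no component with $D$, and has the same normalization as $Z_H$. By adjunction for the Cartier divisor $Z_H\subset Z$, the different of $(\overline Z,D+\nu^*g^*\Delta)$ on this normalization is the conductor of $Z_H$ plus the pullback of $\Delta-H$. This is a log canonical pair by induction. So $(\overline Z,D+\nu^*g^*\Delta)$ is log canonical near $S\supseteq\nu^{-1}(Z_t)$.
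\end{proof}

\begin{prop}
\label{prop:F}
If $f\colon X\to Y$ and $Y\to B$ are stable families, then so is $X\to B$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:composite}, it remains to show that the geometric fibers are stable. So let $B=\Spec k$. Then $X$ is connected and demi-normal, and $K_X=K_{X/Y}+f^*K_Y$ is $\bQ$-Cartier.

Let $\tilde f\colon\tX\to\tY$ be the base change of $f$ to the resolution of Theorem \ref{thm:resolution}. The morphism $\tX\to X$ is proper and birational, and by \eqref{eq:discrepancy} it pulls $K_X$ back to $K_{\tX}+\tilde f^*\Gamma$. As $\Gamma\le\Delta$ and $(\tX,\tilde f^*\Delta)$ is slc by Lemma \ref{lem:adjunction}, comparing discrepancies on the normalizations shows that $X$ is slc.

Choose $m>0$ such that $\omega^{[m]}_{X/Y}$ is invertible and $f$-generated. For a smooth projective curve $C\to Y$, its pullback to $X_C$ is a quotient of $f_C^*f_{C*}\omega^{[m]}_{X_C/C}$, which is nef by Lemma \ref{lem:adjunction} and Theorem \ref{thm:fujino}. Hence $K_{X/Y}$ is nef. For $0<\varepsilon\ll1$ the divisor $\varepsilon K_{X/Y}+f^*K_Y$ is ample, and therefore so is $K_X$.
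\end{proof}

This defines $F$. Its target is a proper Deligne--Mumford stack (\cite[Theorem 2.8]{BHPS}, \cite{Kol23}). The fiber of its source over a family $[Y\to B]\in\ofM_{h_1}(B)$ is the open and closed substack of $\underline{\Hom}_B(Y,\ofM_{h_2}\times B)$ on which the composite family has Hilbert function $h$. The $\Hom$-stack from a flat proper $B$-scheme to a separated Deligne--Mumford stack of finite type is Deligne--Mumford and locally of finite type over $B$ \cite[Theorem 1.1]{Ols}. Thus $\FM_{(h_1,h_2),h}$ is a Deligne--Mumford stack locally of finite type over $k$.

\section{Deformations of a fibration}
\label{sec:deformation}

\subsection{An auxiliary statement}

We apply the following standard lemma twice, first to $f$ and then to an open immersion.

\begin{lem}
\label{lem:pushforward}
Let $u\colon Z\to Z'$ be a continuous map, $\sM$ a sheaf of flat $A$-modules on $Z$, and $\sM_0=\sM\otimes_Ak$. If $u_*\sM\to u_*\sM_0$ is surjective, then $u_*\sM$ is flat over $A$ and $(u_*\sM)\otimes_Ak=u_*\sM_0$.
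\end{lem}

\begin{proof}
Fix $z\in Z'$. For a finite $A$-module $N$, let $T(N)$ be the stalk of $u_*(\sM\otimes_AN)$ at $z$. The functor $T$ is left exact. Lifting a basis of $T(k)$ to $T(A)$ gives a free $A$-module $P$ and a natural map $P\otimes_AN\to T(N)$, which is bijective for $N=k$. By the snake lemma and induction on length, it is bijective for all $N$. Take $N=A$.
\end{proof}

\subsection{Deforming the morphism}

\begin{prop}
\label{prop:deform}
Let $f\colon X\to Y$ be a morphism of schemes of finite type over $k$ with $f_*\sO_X=\sO_Y$ and $\Hom_Y(\Omega_Y,R^1f_*\sO_X)=0$. Then every flat deformation $X_A$ of $X$ is the source of a deformation $f_A\colon X_A\to Y_A$ of $f$, unique up to a unique isomorphism.
\end{prop}

\begin{proof}
We show by induction on the length of $A$ that $f_*\sO_{X_A}$ is $A$-flat with reduction $\sO_Y$. For $A=k$ this is assumed. Otherwise choose $0\ne t\in\fm$ with $t\fm=0$, and put $A'=A/(t)$. By flatness $t\sO_{X_A}\cong\sO_X$, so there is an exact sequence
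\[
f_*\sO_{X_A}\longrightarrow f_*\sO_{X_{A'}}\xrightarrow{\ \delta\ }R^1f_*\sO_X .
\]
If a section $a$ has local lifts $a_i$, then $\delta(a)$ is the class of the cocycle $(a_i-a_j)/t$. The identity $a_ib_i-a_jb_j=a_i(b_i-b_j)+b_j(a_i-a_j)$ shows that $\delta$ is an $A$-linear derivation. Its target is killed by $\fm$, so it descends to a $k$-derivation on $(f_*\sO_{X_{A'}})\otimes_Ak$, which is $\sO_Y$ by induction. Hence $\delta=0$. Therefore $f_*\sO_{X_A}\to f_*\sO_{X_{A'}}\to\sO_Y$ is surjective, and Lemma \ref{lem:pushforward} completes the induction.

The ringed space $Y_A:=(Y,f_*\sO_{X_A})$ is obtained from $Y$ by successive square-zero extensions by $\sO_Y$, so it is a scheme \cite[I, 5.1.9]{EGA}. The tautological morphism $X_A\to Y_A$ is a deformation of $f$. If $X_A\to Y'$ is another one, then $\sO_{Y'}\to f_*\sO_{X_A}$ is a map of flat $A$-modules that is an isomorphism modulo $\fm$. So it is an isomorphism, and it is the only identification compatible with the maps from $X_A$.
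\end{proof}

\subsection{Koll\'ar's condition for the deformed fibration}

\begin{lem}
\label{lem:criterion}
Let $Z\to S$ be a demi-normal family satisfying Koll\'ar's condition. A deformation $Z_A\to S_A$ satisfies Koll\'ar's condition if and only if the restriction maps $\omega^{[m]}_{Z_A/S_A}\to\omega^{[m]}_{Z/S}$ are surjective for all $m$.
\end{lem}

\begin{proof}
Necessity is clear. By Lemma \ref{lem:extension}(1), the restriction map is the direct image, from the Gorenstein locus, of the reduction map of a line bundle. If it is surjective, then $\omega^{[m]}_{Z_A/S_A}$ is $A$-flat with reduction $\omega^{[m]}_{Z/S}$ by Lemma \ref{lem:pushforward}. By (F) it is flat over $S_A$, and its fibers are those of $\omega^{[m]}_{Z/S}$, which are $S_2$. Now apply Lemma \ref{lem:extension}(2).
\end{proof}

The next proposition is what replaces the covering stacks.

\begin{prop}
\label{prop:kollar}
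Let $Y$ be demi-normal, of finite type over $k$ and of pure dimension. Let $f\colon X\to Y$ be a surjective demi-normal family satisfying Koll\'ar's condition, and $f_A\colon X_A\to Y_A$ any deformation of $f$. If $X_A\to\Spec A$ satisfies Koll\'ar's condition, then so do $Y_A\to\Spec A$ and $f_A$.
\end{prop}

\begin{proof}
For each $m$ consider the restriction maps
\[
\rho_X\colon\omega^{[m]}_{X_A/A}\to\omega^{[m]}_X,\qquad
\rho_Y\colon\omega^{[m]}_{Y_A/A}\to\omega^{[m]}_Y,\qquad
\rho_f\colon\omega^{[m]}_{X_A/Y_A}\to\omega^{[m]}_{X/Y}.
\]
The first is surjective. By Lemma \ref{lem:criterion} we must show that the other two are. Recall that $U$ is the Gorenstein locus of $f$ and $V$ is the preimage of the Gorenstein locus of $Y$. Let $j\colon W=U\cup V\to X$ be the inclusion.

\emph{Step 1: $\rho_Y$ and $\rho_f|_W$ are surjective.} Consider \eqref{eq:product} for $X_A\to Y_A\to\Spec A$ and for $X\to Y\to\Spec k$. On its right hand side both factors are reflexive, because $f_A$ and $f$ are flat. The first factor is invertible on $U$ and the second on $V$, so their product is reflexive on $W$. By Lemma \ref{lem:extension}(1), the isomorphisms \eqref{eq:product} extend from $U\cap V$ to $W$, and so does the identity $\rho_X=\rho_f\otimes f_A^*\rho_Y$.

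Trivializing the invertible factor, we see that $\rho_X$ is locally isomorphic to $f_A^*\rho_Y$ on $U$, and to $\rho_f$ on $V$. Since $U$ meets every fiber, $f_A|_U$ is faithfully flat, and so $\rho_Y$ is surjective. Likewise $\rho_f$ is surjective on $V$. It is surjective on $U$ too, being the reduction map of a line bundle there.

\emph{Step 2: $\rho_f$ is surjective.} Write $\rho_f\colon\sM\to\sM_0$. Let $x\notin W$ and $y=f(x)$. Then $\sO_{Y,y}$ and $\sO_{X_y,x}$ are not Gorenstein, so both have dimension at least two. Since $\sM_0$ is flat over $Y$ with $S_2$ fibers, (D) gives
\[
\depth\sM_{0,x}=\depth\sO_{Y,y}+\depth\omega^{[m]}_{X_y,x}\ge2+2 .
\]
Hence $R^1j_*(\sM_0|_W)=0$ by (L).

By Step 1 and Lemma \ref{lem:criterion}, $\sM|_W$ is $A$-flat with reduction $\sM_0|_W$. So the kernel of $\rho_f|_W$ is a successive extension of copies of $\sM_0|_W$, and $R^1j_*$ vanishes on it as well. Thus $j_*(\rho_f|_W)$ is surjective. By Lemma \ref{lem:extension}(1) this map is $\rho_f$, because $W\supseteq U$.
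\end{proof}

\section{Positivity and vanishing}
\label{sec:vanishing}

We begin with positivity. The reduction to surfaces in Step 2 follows \cite[Proposition 4.1]{Pat}, but here only the generic fiber of the hyperplane section has to be controlled.

\begin{prop}
\label{prop:nef}
Let $f\colon X\to Y$ be a projective demi-normal family with geometrically connected fibers over a projective scheme. Then $f_*\sO_X=\sO_Y$, and $R^1f_*\sO_X\cong\sQ^*$ for a nef coherent sheaf $\sQ$.
\end{prop}

\begin{proof}
\emph{Step 1: defining $\sQ$.} The cone $\sK$ of $\sO_Y\to Rf_*\sO_X$ is a perfect complex whose formation commutes with base change \cite[\S5]{Mum}. Since $H^0(X_y,\sO_{X_y})=k(y)$, its derived fibers have no cohomology in degrees $\le0$. So $\sK$ is locally represented by a complex of vector bundles $\sK^1\to\sK^2\to\cdots$ starting in degree one. In particular $f_*\sO_X=\sO_Y$.

Let $\sQ$ be the cohomology sheaf in degree $-1$ of the derived dual of $\sK$. Locally it is the cokernel of $(\sK^2)^*\to(\sK^1)^*$. For every $T\to Y$ we obtain
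\[
R^1f_{T*}\sO_{X_T}\cong(\sQ_T)^*,
\]
both sides being locally the kernel of $\sK^1_T\to\sK^2_T$.

\emph{Step 2: $\sQ$ is nef.} Let $C\to Y$ be a smooth projective curve with generic point $\eta$, and $\sL$ an invertible quotient of $\sQ_C$. Then $\sL^{-1}\subseteq R^1f_{C*}\sO_{X_C}$, so the fibers have dimension $d\ge1$. By Lemma \ref{lem:composite}, $X_C$ is demi-normal. Cut it successively by $d-1$ general, sufficiently ample divisors to get a surface $g\colon S\to C$. By Bertini's theorems $S$ is demi-normal and its components dominate $C$. It has normal crossings outside a finite set, so $g_*\omega_{S/C}$ is nef by Theorem \ref{thm:fujino}. As $S$ is Cohen--Macaulay, relative duality gives $g_*\omega_{S/C}\cong(R^1g_*\sO_S)^*$.

On a projective $S_2$ scheme of pure dimension at least two, $H^1(\sO(-H))=0$ for sufficiently ample $H$ (Enriques--Severi--Zariski, \cite[XII, 1.4]{SGA2}). Applying this to the generic fiber at each cut, we find that $H^1(X_\eta,\sO)\to H^1(S_\eta,\sO)$ is injective. So $\sL^{-1}\to R^1g_*\sO_S$ is non-zero at $\eta$. Its dual is a non-zero map $g_*\omega_{S/C}\to\sL$, whence $\deg\sL\ge0$.
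\end{proof}

We turn to the vanishing. Put $\sT_Y=\Omega_Y^*$. The following is an algebraic form of the argument with flows used for normal varieties in \cite{GKK}.

\begin{lem}
\label{lem:vector_fields}
Let $Y$ be reduced and of finite type over $k$, and let $\pi\colon(\tY,\Delta)\to Y$ be as in Theorem \ref{thm:resolution}. Then there is a homomorphism $\pi^*\sT_Y\to\sT_{\tY}(-\log\Delta)$ that is the identity over the smooth locus of $Y$.
\end{lem}

\begin{proof}
We may assume that $Y=\Spec R$, and we must lift a derivation $v$ of $R$ to a vector field tangent to $\Delta$. The ring $R[[t]]$ is excellent \cite{Val} and $R\to R[[t]]$ is regular. So the base change of $(\tY,\Delta)$ to $R[[t]]$ is the functorial resolution of $\Spec R[[t]]$, and the automorphism $\exp(tv)$ of $R[[t]]$ lifts to it. Modulo $t$ the lift is an automorphism of $\tY$ over $Y$, hence the identity. Modulo $t^2$ it is therefore $1+t\tilde v$, where $\tilde v$ is a derivation of $\sO_{\tY}$ that extends $v$ and preserves the ideal of $\Delta$.
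\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
We have $\Hom_Y(\Omega_Y,\sQ^*)=\Hom_Y(\sQ,\sT_Y)$. Suppose that this group has a non-zero element. As $Y$ is reduced and $\sT_Y$ is a dual sheaf, the element is non-zero at some generic point. By Lemma \ref{lem:vector_fields}, it induces a non-zero map $\sQ_Z\to\sT_Z(-\log\Delta)$ on some component $Z$ of $\tY$. The image $\sG$ is torsion-free of rank $r\ge1$, and it is nef, being a quotient of $\sQ_Z$.

The line bundle $\det\sG=(\bigwedge^r\sG)^{**}$ is pseudo-effective. Indeed, take a birational morphism $\mu\colon Z'\to Z$ from a smooth projective variety such that $\sG'=\mu^*\sG/\text{torsion}$ is locally free. Then $\sG'$ is a nef vector bundle, so $c_1(\sG')$ is nef, and $c_1(\det\sG)=\mu_*c_1(\sG')$.

By \eqref{eq:discrepancy}, $\omega_Z(\Delta)$ is big. Hence, with $n=\dim Z$,
\[
\det\sG\otimes\omega_Z(\Delta)\ \subseteq\ \textstyle\bigwedge^r\bigl(\sT_Z(-\log\Delta)\bigr)\otimes\omega_Z(\Delta)\ \cong\ \Omega^{n-r}_Z(\log\Delta)
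\]
is a big invertible subsheaf. This contradicts Theorem \ref{thm:BS}.
\end{proof}

\begin{rem}
In \cite{Pat}, the vanishing is deduced from an auxiliary statement, Theorem 1.5 there. For smooth $Z$ of dimension $n$ it asserts that $H^0(Z,\Omega^{n-1}_Z\otimes\sL\otimes\sE)=0$ whenever $\sL^{-1}$ is an ample line bundle and $\sE^*$ is a nef vector bundle. We do not reprove it, because it fails in this generality. Let $Z$ be the quotient of the complex $2$-ball by a torsion-free cocompact lattice in $\mathrm{SU}(2,1)$, so that $\omega_Z\cong\sH^3$ with $\sH$ ample. The curvature of $\sT_Z$ is $-|v|^2|w|^2-|\langle v,w\rangle|^2$ and that of $\sH$ is $|v|^2$. So $\sE=\sT_Z\otimes\sH$ is Griffiths semi-negative, and for $\sL=\sH^{-1}$ the identity of $\sT_Z$ is a non-zero section. The main theorem of \cite{Pat} needs only the case where $\sL^{-1}$ is the log canonical sheaf.
\end{rem}

\section{Proof of the main theorem}
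\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:deform}]
By Proposition \ref{prop:nef} and Theorem \ref{thm:vanishing}, we have $f_*\sO_X=\sO_Y$ and $\Hom_Y(\Omega_Y,R^1f_*\sO_X)=0$. So point (1) follows from Proposition \ref{prop:deform}. The morphisms $f_A$ and $Y_A\to\Spec A$ are proper and flat, by (F), and they have the same fibers as $f$ and $Y\to\Spec k$. So point (2) follows from Proposition \ref{prop:kollar}.

If $A$ is allowed a larger residue field, choose a coefficient field and base change $f$ to it. The two equalities above persist, and Section \ref{sec:deformation} does not use that $k$ is algebraically closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X\to Y$ be a $k$-point of $\FM_{(h_1,h_2),h}$. For each $A$, the morphism $F$ induces a functor from the deformations of this point over $A$ to the deformations of $[X]$ in $\ofM_h$. This functor is fully faithful by point (1) of Theorem \ref{thm:deform}, and essentially surjective by points (1) and (2). Thus $F$ induces an isomorphism of complete local rings at every $k$-point. Both stacks are Deligne--Mumford and locally of finite type over $k$, so $F$ is \'etale.
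\end{proof}

\begin{rem}
The proof of point (1) of Theorem \ref{thm:deform} uses stability very little. It applies to every projective demi-normal family with geometrically connected fibers over a reduced projective scheme $Y$, provided that $K_{\tY}+\Delta$ is big on each component of $\tY$.
\end{rem}

\end{document}
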